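# Condensate Dark Stars at One Loop: The Relativistic Lee-Huang-Yang Correction to the Maximum Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lee-Huang-Yang (LHY) term is a non-relativistic formula, whereas the matter in the heaviest condensate dark stars is relativistic. We replace it by the full one-loop correction of the quartic complex scalar theory, written in closed form in terms of the boson mass $m$ and the scattering length $a_s$. This correction exceeds the LHY term at every density. We derive the first-order displacement of the entire stable mass-radius curve. The maximum mass becomes $M_0[1+\kappa\, m a_s+\dots]$, where $M_0$ is the relativistic mean-field value, and we show that $0.7<\kappa<0.9$. The LHY term alone would give less than $0.54$.

## I. Introduction

Dark matter makes up most of the matter in the Universe [1], and its small-scale behaviour has motivated models with self-interactions [2]. Repulsive bosons can condense [3] and form compact stars [4]. Colpi, Shapiro and Wasserman [5] obtained the relativistic mean-field equation of state (EoS) of such stars. Their maximum mass is $M_0=0.307\,(a_s/G^3m^3)^{1/2}$ [6,7].

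Panotopoulos [8] went beyond the mean field by adding the LHY term [9] to the polytrope $p=K\rho^2$. For two parameter choices, numerical integration gave larger masses, radii and Love numbers. Ilyas [10] extended that study to wider parameter scans, slow rotation and universal relations, with the same EoS.

Both the polytrope and the LHY term require a chemical potential with $\mu-m\ll m$. At the centre of the heaviest star, however, $\mu\simeq1.39\,m$. Already at mean-field level, the polytrope gives the coefficient $0.500$ in place of $0.307$ [6]. A consistent quantum correction to the maximum mass therefore needs a relativistic calculation.

The one-loop pressure of a relativistic Bose gas is known [11–13], as is its LHY limit. Loop effects have also been considered for pion stars [14], and curvature-induced quantum stresses for free-field boson stars [15]. We are not aware of a determination of the one-loop correction to $M_0$. Our main result is

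$$M_{\max}=M_0\left[1+\kappa\,ma_s+O(m^2a_s^2)\right],\qquad 0.7<\kappa<0.9. \tag{1}$$

We give $\kappa$ as an exact integral and bound it analytically. The only numerical input to the bounds is a window for the published central density and compactness of the mean-field maximum.

Section II sets up the structure equations and their linearization. Section III treats the mean-field stars, and Section IV the quantum correction. Section V concludes, and the renormalization is checked in an Appendix. We set $\hbar=c=1$.

## II. Fluid Spheres and Their Variations in General Relativity

### A. TOV equations

We measure $p$ and $\rho$ in a unit $p_0$, and $r$ and $G$ times the mass in the unit $(4\pi Gp_0)^{-1/2}$. A dot denotes $r\,d/dr$. The Tolman-Oppenheimer-Volkoff (TOV) equations for the mass function $\mathcal M(r)$ and the pressure are

$$\dot{\mathcal M}=r^3\rho,\qquad \dot p=-(\rho+p)\gamma,\qquad \gamma=\frac{\mathcal M+r^3p}{r-2\mathcal M}. \tag{2}$$

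The surface is at $p(R)=0$. There $M=\mathcal M(R)$ and $\gamma=C/(1-2C)$, with compactness $C=M/R$. Define

$$u=\frac{r^3(\rho+3p)}{\mathcal M+r^3p},\qquad w=\frac{r^3p}{\mathcal M+r^3p},\qquad j=u-2w .$$

Since the density decreases outward, $u\le3$. With $A=(1-2\mathcal M/r)^{-1}$ and $h=\mu/m$, Eq. (2) gives

$$\dot\gamma=\gamma[u-1+\gamma(j-2)],\qquad \dot A=2\gamma(j-1)A,\qquad \dot h=-\gamma h. \tag{3}$$

### B. Neighbouring equilibria

We use standard linear response (see, e.g., [16]). If the EoS changes by $\rho(p)\to\rho(p)+\Delta(p)$, the variations at fixed $r$ obey

$$\begin{aligned}
\delta\dot{\mathcal M}&=r^3(\rho_p\,\delta p+\Delta),\\
\delta\dot p&=-\gamma(1+\rho_p+j)\,\delta p-\gamma j(1+2\gamma)\,\delta\mathcal M/r^3-\gamma\Delta,
\end{aligned} \tag{4}$$

where $\rho_p=d\rho/dp$. Let $\partial$ denote the derivative with respect to $\sqrt{p_c}$ along the unperturbed sequence. Then $(\partial\mathcal M,\partial p)$ solves (4) with $\Delta=0$. The variables $Q=\partial\mathcal M/r^3$ and $P=\partial p+\gamma Q$ satisfy

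$$\dot Q=\rho_pP-(3+\gamma\rho_p)Q,\qquad \dot P=-\gamma(1+j)P-\gamma(4+\gamma-2w)Q. \tag{5}$$

This is Chandrasekhar's pulsation equation [17] at zero frequency. Equations (3) and (4) also give

$$\mathcal W=\frac{\sqrt A\,(\delta\mathcal M\,\partial p-\delta p\,\partial\mathcal M)}{h(\rho+p)},\qquad \dot{\mathcal W}=\frac{r^3\sqrt A\,P\,\Delta}{h(\rho+p)}. \tag{6}$$

## III. The Relativistic Condensate: Mean-Field Approximation

We take

$$\mathcal L=-|\partial_\nu\phi|^2-m^2|\phi|^2-\lambda|\phi|^4,\qquad \lambda=8\pi ma_s .$$

The ratio of the healing length to the stellar radius is of order $m/(\sqrt\lambda M_{\rm Pl})$. We assume that it is negligible, so the flat-space EoS applies locally.

With $p_0=m^4/4\lambda$ and $s=\sqrt p$, the mean-field EoS is [5]

$$\rho=3s^2+4s,\qquad h^2=1+s. \tag{7}$$

Hence

$$\dot s=-2(1+s)\gamma,\qquad w=\frac{us}{4+6s},\qquad j=\frac{2u(1+s)}{2+3s}.$$

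The stable branch ends at the first maximum of $M(s_c)$, which we call the critical star. Reference [6] finds this ordinary, non-degenerate maximum at $\rho_c=0.398\,m^3/2\pi a_s$ and $C=0.307/1.923$. That is, $s_c=0.936$ and $C=0.160$. The independent fits of [7] correspond to $0.945$ and $0.164$. We shall use only

$$0.9\le s_c<1,\qquad 0.156\le C\le 1/6 . \tag{8}$$

**Positivity.** *On the stable branch, including the critical star, $Q\ge0$ and $P>0$ for $0\le r<R$.*

For small $s_c$ the star is a Newtonian $n=1$ polytrope with $\mathcal M(r)\propto s_c$, so $Q>0$. As $s_c$ grows, $Q(0)$ stays positive, and so does $Q(R)=\partial M/R^3$ until the critical star is reached. A first interior zero would have $Q=\dot Q=0$. By (5), this would force the solution to vanish identically. Thus $Q\geq0$ up to the critical star.

Next, $P(R)=\gamma\,\partial M/R^3\ge0$ and $4+\gamma-2w>0$. Integrating the second equation of (5) inward gives $P>0$.

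**Profile of the critical star.** *Let $v=(1+s)\gamma/s$. Under (8),*

$$3-\tfrac54v\le u\le\frac{3}{1+\frac25v},\qquad \frac{0.9-s}{4}\le\gamma\le\min\left\{\frac{1-s}{2},\frac{1+3s}{4}\right\}. \tag{9}$$

To prove this, put $\theta=2s/(2+3s)\le2/5$ and $\vartheta=(1-s)/(1+s)$. Then $j\gamma=u\theta v$, and

$$\dot u=u[(3-u)(1-\theta v)-2v],\qquad \dot v=v[u-1+u\theta v+2\vartheta v].$$

(i) The function $Z_1=3/u-1-2v/5$ vanishes at the centre and obeys

$$\dot Z_1+[3-(2+3\theta)v]Z_1=\tfrac25v\,[(3-u)(1+\theta v)+2(1-\vartheta)v]\ge0 .$$

The integrating factor behaves as $r^3$ at the centre, so $Z_1\ge0$.

(ii) At the centre $\gamma<(1-s)/2$. At a point of equality, (i) gives $u\le15s/(1+5s-s^2)$. Therefore

$$\dot\gamma+\frac{\dot s}{2}=\gamma\left[u\,\frac{3+3s-s^2}{2+3s}-3\right]\le-\frac{6\gamma(1-s)^2(1+s)}{(2+3s)(1+5s-s^2)}<0 ,$$

and the bound cannot be crossed.

(iii) The function $Z_2=u-3+5v/4$ vanishes at the centre and obeys

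$$\dot Z_2+[u(1-\theta v)-v/2]Z_2=\tfrac14v\,[1-10v(\tfrac14-\vartheta)].$$

The source is positive if $\vartheta\ge1/4$. Otherwise $s>3/5$, and (ii) gives $v\le3\vartheta$. Then $v(\frac14-\vartheta)\le3/64$, so the source is again positive. Hence $Z_2\ge0$.

(iv) By (3), the logarithmic derivative of $(1+2\gamma)/(1+s)$ is $2\gamma(u+j\gamma)/(1+2\gamma)\ge0$. The surface value of this ratio is $1/(1-2C)\le3/2$. Thus $\gamma\le(1+3s)/4$.

(v) We have $\dot\gamma+\dot s/4=\gamma\Theta$, with $\Theta=u-1+\gamma(j-2)-(1+s)/2$. By (iii), $\dot u\le-3uv/4$. It follows that $\dot j/j=\dot u/u+\theta v/(1+s)<0$. At an interior zero of $\Theta$,

$$\dot\Theta=\dot u+\gamma\dot j+\tfrac12(1+s)u\theta v\le\left(-\tfrac34+\tfrac25\right)uv<0 .$$

So $\gamma+s/4$ has no interior minimum. Its endpoint values $s_c/4$ and $C/(1-2C)$ are both at least $0.9/4$. This completes the proof of (9).

## IV. Beyond the Mean-Field Approximation: The Relativistic Correction

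### A. One-loop equation of state

The pressure derived here is equivalent to that of [11–13]. We need it in a form that displays its sign and convexity.

Put $x=\mu^2/m^2-1$. The Euclidean fluctuation determinant around the condensate is

$$k^2(k^2+2m^2x)+4\mu^2k_0^2=k^2(k^2+m_c^2),\qquad m_c^2=2m^2(2c^2+bx),$$

where $c=k_0/|k|$ and $b=1+2c^2$. In dimensional regularization, the one-loop pressure is thus a Coleman-Weinberg term with a direction-dependent mass. It equals $-\overline{m_c^4\ln m_c^2}/64\pi^2$, plus a quadratic polynomial in $x$. The bar denotes the average over $-1\le c\le1$ with weight $(2/\pi)\sqrt{1-c^2}$.

Taking $m$ to be the pole mass and $a_s$ the physical scattering length removes the one-loop terms of order $1$, $x$ and $x^2$ (see the Appendix). In units of $p_0$,

$$p=x^2-\epsilon E(x),\qquad \epsilon=\frac{\lambda}{4\pi^2}=\frac{2ma_s}{\pi}, \tag{10}$$

where $E(0)=E'(0)=E''(0)=0$ and

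$$E'''=2\Omega,\qquad \Omega=\overline{b^3/(2c^2+bx)} .$$

With $y=1/(1+x)$, the denominator is $(b-y)/y$. We use polynomial division together with $\bar b=3/2$, $\overline{b^2}=5/2$ and $\overline{(b-y)^{-1}}=\sqrt{3+2/x}-1$. The result is

$$\Omega(x)=y\left[\tfrac52+\tfrac32y+y^2+y^3\left(\sqrt{3+2/x}-1\right)\right]. \tag{11}$$

The energy density is $\rho=2(1+x)\,dp/dx-p$. Eliminating $x=s+\epsilon E(s)/2s+O(\epsilon^2)$, with $s=\sqrt p$ as before, gives

$$\rho=3s^2+4s-2\epsilon s\,\mathcal G(s)+O(\epsilon^2),\qquad \mathcal G=\frac{1+s}{s}E'-\frac{1+2s}{s^2}E. \tag{12}$$

Differentiating, we find

$$\mathcal G'(s)=\frac{2(1+s)}{s^3}\int_0^sx^2\,\Omega(x)\,dx,\qquad \mathcal G(0)=0. \tag{13}$$

The integrals are elementary. With $\varrho=\sqrt{s(2+3s)}$,

$$\mathcal G=\frac{5s}{2}+\frac1{12}+\frac1{2s}+\frac{2}{3(1+s)}+\frac{3+5s+6s^2}{6s^2(1+s)}\,\varrho-\frac{1+2s-s^2}{2s^2}\ln(1+2s+\varrho). \tag{14}$$

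We shall need the following values of this expression.

| $s$ | $1/5$ | $1/4$ | $1/2$ | $3/4$ | $1$ |
|---|---|---|---|---|---|
| $\mathcal G$ | 1.4723 | 1.6994 | 2.6905 | 3.5604 | 4.3698 |
| $\mathcal G'$ | | 4.4006 | 3.6572 | | |

Two limits check the calculation. For small $s$, $\mathcal G=\mathcal G_{\rm LHY}+\frac83s+O(s^{3/2})$, where

$$\mathcal G_{\rm LHY}=\tfrac85\sqrt{2s}.$$

In that regime $s\simeq8\pi a_sn/m^2$, with $n$ the number density. Equation (12) then becomes $p=K\rho^2[1+64\sqrt{na_s^3}/(5\sqrt\pi)]$ with $K=2\pi a_s/m^3$, which is the EoS of [8]. For large $x$, $E\simeq\frac52x^2\ln x$, which reproduces the beta function $5\lambda^2/4\pi^2$.

**Shape of the correction.** *For all $s>0$, $\mathcal G$ is increasing and concave, and $\mathcal G>\mathcal G_{\rm LHY}$.*

Since

$$(1-y^3)\sqrt{2/x}\le\frac{3\sqrt{2x}}{1+x}<\frac52,$$

Eq. (11) gives $(1+x)\Omega>\sqrt{2/x}$. Using $1+s\ge1+x$ in (13), we obtain $\mathcal G'>\frac45\sqrt{2/s}=\mathcal G_{\rm LHY}'$.

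For concavity, write $\Omega=\omega(x)(3+2x)/(1+x)^2$. Here $\omega$ is the bracket in (11) divided by $2+y$. The functions $(5+3y)/(2+y)$, $y^2/(2+y)$ and $y^3/(2+y)$ increase with $y$, so $\omega$ decreases with $x$. Hence

$$\int_0^sx^2\Omega\,dx>\omega(s)\frac{s^3}{1+s}=\frac{s^3(1+s)}{3+2s}\,\Omega(s).$$

By (13), this is exactly the condition $\mathcal G''<0$.

### B. The mass-radius curve

Let $\mathcal E=r^3\sqrt A/h^3$. For each stable mean-field star, define the average

$$\langle F\rangle=\frac{\int_0^RF\,\mathcal EP\,dr/r}{\int_0^R\mathcal EP\,dr/r}. \tag{15}$$

Its weight is positive by Section III.

**Displacement of the curve.** *To first order in $ma_s$, at fixed compactness,*

$$\frac{\delta M}{M}=\frac{\delta R}{R}=\frac{ma_s}{\pi}\langle\mathcal G\rangle . \tag{16}$$

To derive this, note that $s'(R)\neq0$, so $s$ can serve as the independent variable near the surface. The TOV equations are then continuous in $s$ and smooth in $(r,\mathcal M,\epsilon)$. Thus $M$ and $R$ are smooth in $(s_c,\epsilon)$, despite the $\sqrt s$ in $\mathcal G$.

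At the surface, $\delta\mathcal M=\delta M$ and $\delta s=2\gamma\,\delta R/R$, and likewise for $\partial$. Insert $\Delta=-2\epsilon s\mathcal G$ and $\rho+p=4sh^2$ in (6), and integrate:

$$\frac{\gamma\sqrt A}{R}\bigg|_R\,(\delta R\,\partial M-\delta M\,\partial R)=\frac\epsilon2\int_0^R\mathcal G\,\mathcal EP\,\frac{dr}{r}. \tag{17}$$

If $\mathcal G$ is replaced by $1$, the new EoS is a rescaling of (7), and the mass-radius curve is dilated by $(1-\epsilon/2)^{-1}$. In that case (17) reads

$$\frac{\gamma\sqrt A}{R}\bigg|_R\,(R\,\partial M-M\,\partial R)=\int_0^R\mathcal EP\,\frac{dr}{r}>0 .$$

In particular $\partial C>0$, so $C$ labels the stable stars. Dividing the two identities shows that $(\delta M,\delta R)$ equals $\frac\epsilon2\langle\mathcal G\rangle(M,R)$, up to a vector tangent to the curve. This is (16).

At fixed mass below the maximum, it follows that

$$\delta R=\frac{ma_s}{\pi}\langle\mathcal G\rangle\,R^2\,\frac{\partial C}{\partial M}>0 .$$

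Because $\mathcal G>\mathcal G_{\rm LHY}$, the LHY term underestimates the displacement for every stable star.

### C. The maximum mass

At the critical star $\partial M=0$. Equation (16) therefore gives the expansion in (1), with

$$\kappa=\langle\mathcal G\rangle/\pi .$$

We bound this average without solving (5), by adding a total derivative to the integrand. The same idea underlies the auxiliary-function method for time averages [18].

**Sum rule.** Let $f(s)$ and $\Phi(s)$ be continuous and piecewise smooth. Equations (3) and (5) give

$$\frac{d}{d\ln r}\big[\mathcal E(\Phi P-sfQ)\big]=\mathcal E\,(LP+\gamma NQ),$$

where

$$\begin{aligned}
L&=3\Phi-(2+3s)f+\gamma\,[\Phi-2(1+s)\Phi'],\\
N&=2s(1+s)f'+(4+3s)f-(4+\gamma)\Phi-wB,\\
B&=4(1+s)f-2\Phi .
\end{aligned}$$

The boundary terms vanish, since $\mathcal E(0)=0$ and $P(R)=Q(R)=0$ for the critical star. As $Q\ge0$,

$$\begin{aligned}
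N\le0\ \text{everywhere}\ &\Rightarrow\ \langle L\rangle\ge0\ \Rightarrow\ \langle\mathcal G\rangle\le\sup(\mathcal G+L),\\
N\ge0\ \text{everywhere}\ &\Rightarrow\ \langle L\rangle\le0\ \Rightarrow\ \langle\mathcal G\rangle\ge\inf(\mathcal G+L).
\end{aligned} \tag{18}$$

It suffices to check these conditions on the region (9), with $0\le s\le1$.

**Upper bound.** Take $f=2$ and $\Phi=1.97+0.78s$, so that $B=4.06+6.44s$. The lower bound on $u$ gives $(4+6s)w\ge3s-\frac54(1+s)\gamma$. Hence

$$-(4+6s)N\ge-0.48-0.06s+2.04s^2+\gamma\,(2.805+1.815s-3.37s^2).$$

The coefficient of $\gamma$ is positive. Inserting $\gamma\ge(0.9-s)/4$, the right side is at least

$$0.151-0.353s+0.828s^2+0.842s^3 .$$

This is positive, because its quadratic part has negative discriminant. Thus $N<0$. Also,

$$L=1.91-3.66s+\gamma\,(0.41-0.78s). \tag{19}$$

By concavity, $\mathcal G$ lies below its tangents at $s=1/4$ and $s=1/2$:

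$$\mathcal G\le0.6+4.401s,\qquad \mathcal G\le0.862+3.658s .$$

- For $s\le0.35$, the first tangent gives $\mathcal G+L\le2.51+0.741s+\frac12(1-s)(0.41-0.78s)$. This function is convex and is below $2.82$ at both endpoints.
- For $s\ge0.35$, the second gives $\mathcal G+L\le2.772+0.325\times0.137<2.82$.

Therefore $\langle\mathcal G\rangle\le2.82$.

**Lower bound.** Take the continuous functions

$$(f,\Phi)=\begin{cases}(2.3-0.3s,\ \ 2.16+0.3s), & 0\le s\le1/5,\\ (2.24,\ \ 2.02+s), & 1/5\le s\le1.\end{cases}$$

On these intervals $B=4.88+7.4s-1.2s^2$ and $B=4.92+6.96s$, respectively. The upper bound on $u$ gives

$$w\le w_+(\gamma)=\frac{15s^2}{(4+6s)[5s+2(1+s)\gamma]},\qquad -\frac{dw_+}{d\gamma}\le\frac{3(1+s)}{5(2+3s)} .$$

We have $5(2+3s)\Phi>3(1+s)B$. On the first interval this follows from $0.3B<2<\Phi$. On the second, the difference is $5.44+4.66s-5.88s^2>0$. So $\gamma\Phi+w_+B$ increases with $\gamma$, and $N$ need only be checked at the largest $\gamma$ allowed by (9).

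*First interval.* At $\gamma=(1+3s)/4$,

$$w_+=\frac{15s^2}{2+31s+48s^2+9s^3}\le0.3s,$$

because $2-19s+48s^2>0$. Hence $N\ge0.02+0.741s-3.945s^2$, which is concave and positive at $s=0$ and $s=1/5$.

Using $\gamma\ge(0.9-s)/4$,

$$L=1.88-5.4s+0.9s^2+\gamma\,(1.56-0.3s)\ge2.231-5.86s .$$

Concavity gives $\mathcal G\ge5s\,\mathcal G(1/5)\ge7.3s$. Thus $\mathcal G+L\ge2.231$.

*Second interval.* At $\gamma=(1-s)/2$, we have $w_+=15s^2/2D$ with $D=2+13s+13s^2-3s^3$. Then

$$\begin{aligned}
DN&\ge-0.26+4.77s+4.4s^2-3.32s^3-3.19s^4-1.5s^5\\
&\ge-0.26+4.77s-3.61s^2 .
\end{aligned}$$

The last expression is concave and positive at $s=1/5$ and $s=1$.

Using $\gamma\le(1-s)/2$,

$$L=1.58-3.72s+\gamma\,(0.02-s)\ge1.59-4.23s+\tfrac12s^2 .$$

At $s=1/5,\ 1/2,\ 3/4,\ 1$, the sum of $\mathcal G$ and this polynomial exceeds $2.236,\ 2.290,\ 2.259,\ 2.229$, respectively. Between these points $\mathcal G$ lies above its chord. The polynomial lies at most $0.3^2/8<0.012$ below its own chord. Thus $\mathcal G+L>2.21$.

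By (18), the two bounds combine to

$$2.21\le\pi\kappa\le2.82 ,$$

which proves (1).

### D. Comparison with the non-relativistic treatment

Equation (19) gives $L\le2.115-3.865s$. Since $\langle L\rangle\ge0$, we have $\langle s\rangle<0.55$. If only the LHY term is kept on top of the relativistic mean field, Jensen's inequality yields

$$\kappa_{\rm LHY}=\frac{\langle\mathcal G_{\rm LHY}\rangle}{\pi}\le\frac{8\sqrt{1.1}}{5\pi}<0.54 .$$

The full one-loop shift is therefore at least 30% larger than the LHY shift.

For the two models of [8], the maximum masses in solar units are as follows.

| Model ($m$, $a_s$) | $ma_s$ | Polytrope, no LHY term | $M_0$ | Eq. (1), first order |
|---|---|---|---|---|
| A (0.50 GeV, 0.10 fm) | 0.253 | 1.64 | 1.01 | 1.19–1.24 |
| B (0.45 GeV, 0.11 fm) | 0.251 | 2.02 | 1.24 | 1.46–1.52 |

At this order, quantum fluctuations add about 20% to the maximum mass. The result remains well below the polytropic value, which the LHY term in [8] raises further.

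Finally, Ref. [8] reports that the correction matters more when the EoS supports heavier stars. For relative shifts, scaling rules this out. The EoS used there can be written as

$$Kp=(K\rho)^2\left[1+\frac{32\sqrt2}{5\pi}\,ma_s\sqrt{K\rho}\right],$$

and $K$ scales out of the TOV and tidal equations. Relative shifts of the maximum mass, and of the Love number at fixed $C$, thus depend on $ma_s$ alone. The same holds for (12). At fixed $ma_s$ the maximum mass varies freely as $m^{-2}$, and models A and B have the same $ma_s$ to within 1%.

## V. Summary and Concluding Remarks

We have determined the leading quantum correction to condensate dark stars, treating both the matter and gravity relativistically. The closed-form function (14) replaces the LHY term and exceeds it at every density. Equation (16) gives the resulting displacement of the whole stable mass-radius curve. The maximum mass rises by the fraction $\kappa\,ma_s$, with $0.7<\kappa<0.9$.

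The result has four limitations:

- We have bounded $\kappa$ rather than evaluated it, and the bounds rely on the published window (8).
- The calculation is of first order in $ma_s$. Higher orders are not controlled, and may be appreciable at $ma_s\simeq0.25$.
- Beyond the LHY limit, $\mathcal G$ is specific to the renormalizable quartic theory.
- We have not computed the relativistic correction to the Love numbers, although (12) supplies the required EoS.

## VI. Appendix: Matching to the Pole Mass and the Scattering Length

We work in $d=4-2\eta$ dimensions, with $\overline{\rm MS}$ parameters $\hat m,\hat\lambda$ at the scale $\Lambda$. Put $\ell=\ln(m^2/\Lambda^2)$ and $X=\mu^2-m^2$. Before the poles are subtracted, the pressure is

$$\frac{(\mu^2-\hat m^2)^2}{4\hat\lambda}-\frac1{64\pi^2}\,\overline{m_c^4\left(\ln\frac{m_c^2}{\Lambda^2}-\frac32-\frac1\eta\right)},\qquad m_c^2=4m^2c^2+2bX .$$

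The $d$-dimensional averages $\overline{c^2}=1/d$ and $\overline{c^4}=3/[d(d+2)]$ give

$$\overline{c^2b}=\tfrac12+\tfrac13\eta,\qquad \overline{b^2}=\tfrac52+\tfrac{11}{12}\eta ,$$

to first order in $\eta$. In four dimensions, $\overline{c^2b\ln4c^2}=\frac13$ and $\overline{b^2\ln4c^2}=-\frac1{12}$.

The constant term is the vacuum pressure and is subtracted. The finite one-loop terms of order $X$ and $X^2$ are

$$-\frac{m^2}{8\pi^2}(\ell-1)X-\frac1{16\pi^2}\left(\tfrac52\ell-1\right)X^2 .$$

In vacuum, the tadpole diagram gives the pole mass

$$m^2=\hat m^2+\frac{\hat\lambda m^2}{4\pi^2}(\ell-1).$$

Substituting this in the tree-level pressure cancels the term linear in $X$.

For $\phi\phi\to\phi\phi$ at threshold, the direct bubble contributes $\frac12(2-\ell)$ and each of the two crossed bubbles contributes $-\ell$. The scattering length is therefore given by

$$32\pi ma_s=4\hat\lambda-\frac{\hat\lambda^2}{\pi^2}\left(1-\tfrac52\ell\right).$$

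To one loop, the total coefficient of $X^2$ is then $1/(32\pi ma_s)$. The remaining one-loop pressure is $-\overline{m_c^4\ln m_c^2}/64\pi^2$ with its quadratic Taylor polynomial removed. This is $-m^4E(x)/16\pi^2$, as stated in (10).
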